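\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bom}{\mathbf m}
\newcommand{\bok}{\boldsymbol\kappa}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\gs}{\lie g[t]^\sigma}
\newcommand{\hn}{\widehat{\lie n}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

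\begin{document}

\title[Fusion products for arbitrary twisted current algebras]{Fusion products of Kirillov--Reshetikhin modules for arbitrary twisted current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this paper we prove the Feigin--Loktev conjecture for Kirillov--Reshetikhin modules over every twisted current algebra $\gs$. Here $\lie g$ is any finite--dimensional simple Lie algebra and $\sigma$ is any automorphism of finite order, inner or outer, so that all parahoric subalgebras of all twisted and untwisted loop algebras occur. We place Kirillov--Reshetikhin modules $KR(m_j\omega_{i_j})$ at non--zero points $z_j$, with arbitrary nodes $i_j$ and arbitrary levels $m_j$. At the origin we place one more module, from a family which contains all the irreducible finite--dimensional modules for the fixed point algebra $\lie g_0$ and all the twisted modules $KR^\sigma(m\omega_i)$ of Chari and Moura \cite{CM}. The tensor product is filtered by degree, and the associated graded module is the fusion product. We show that it does not depend on the points $z_j$, that it is associative, and that it is monotone in the dominance order on the levels.

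Fusion products were introduced by Feigin and Loktev \cite{FeL}. They extend to tensor products the interpretation, given in \cite{CM} for a single module, of the parameter $q$ in the fermionic formulae. For $\sigma=1$ and Kirillov--Reshetikhin factors, the graded character was shown to be independent of the points by Ardonne, Di Francesco and Kedem \cite{AK}, \cite{DK}, and the module itself by Naoi \cite{N}. For diagram automorphisms, factors of a common level were studied by Kus and Venkatesh \cite{KV} and by Hong and Yu \cite{HY}, and Lin \cite{L} obtained the graded multiplicities for arbitrary levels outside type $A_{2n}$. For the Iwahori subalgebra, Feigin and Makedonskyi \cite{FM} treated products of fundamental modules. All of these arguments compare the fusion product with something whose dimension can be computed: a Demazure module, a fermionic sum, or a module with explicit relations. For a general $\sigma$ and general levels no such model seems to be known.

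Our proof does not need a model, and it uses neither quantum affine algebras nor any case analysis. We realize the dual of the tensor product as a space of polynomials with bounded poles. The conjecture then becomes a division problem: a polynomial of this kind which vanishes at $z=0$ must be written as $\sum z_jf_j$ without making the poles worse. We solve this problem by an explicit formula involving the Cartier operator in large characteristic. The formula requires two matrix coefficients of integrable modules for the affine algebra. The first has highest weight $\rho$. The second agrees at $z=0$ with a power of the first but has strictly smaller level than that power, and its existence is the main new observation. The role of $\rho$ in Frobenius splitting is classical \cite{M}, \cite{BK}, the criterion for a splitting in terms of a leading monomial comes from \cite{LMP}, \cite{Kn}, and splittings of Schubert varieties in families were used by Zhu \cite{Z}. The link between flatness over the space of points and associativity is discussed in \cite{DFF}.

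In the concluding section we apply the theorem to the Iwahori subalgebra with an arbitrary extremal generator, and we compute graded characters at roots of unity. We do not obtain a closed formula for the whole graded character or a short presentation of the fusion product. These remain open for general $\sigma$.

\section{Preliminaries}

\subsection{Notation}
Let $\bz_+$ be the set of non--negative integers. For a Lie algebra $\lie a$, the current algebra $\lie a[t]=\lie a\otimes\bc[t]$ and the enveloping algebra $\bu(\lie a[t])$ are graded by the powers of $t$. We call this grading the \emph{degree}.

Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a complex simple Lie algebra and $\lie b^\pm=\lie h\oplus\lie n^\pm$. Let $R^+$ be the set of positive roots and $\theta$ the highest root. Let $\alpha_i$, $\omega_i$, $\omega_i^\vee$, $i\in I$, be the simple roots, fundamental weights and fundamental coweights, and let $x^\pm_i,h_i$ be the Chevalley generators. Set $\varepsilon_i(\alpha)=\alpha(\omega_i^\vee)$, $\rho^\vee=\sum_i\omega_i^\vee$ and $\hgt\alpha=\alpha(\rho^\vee)$. The invariant form is normalized by $(\theta,\theta)=2$, and $\check d_i=2/(\alpha_i,\alpha_i)$. If $h^\vee$ is the dual Coxeter number, then
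\begin{equation}\label{killing}
(\omega_i^\vee,x)=\check d_i\,\omega_i(x),\qquad \sum_{\alpha\in R^+}\alpha(x)\alpha(y)=h^\vee(x,y),\qquad x,y\in\lie h.
\end{equation}

\subsection{Twisted current algebras}
Let $\sigma$ be an automorphism of $\lie g$ of order $N$ and let $\zeta=e^{2\pi\sqrt{-1}/N}$. We assume that $\sigma$ preserves $\lie h$ and $\lie n^\pm$. Such a triangular decomposition always exists \cite[Chapter 8]{K}, and we allow any choice of it. For a $\sigma$--stable subalgebra $\lie a$ of $\lie g$, set
$$\lie a[t]^\sigma=\{a(t)\in\lie a[t]:\ \sigma a(t)=a(\zeta t)\}.$$
The fixed point algebra $\lie g_0=\lie n_0^-\oplus\lie h_0\oplus\lie n_0^+$ is reductive and $\rho^\vee\in\lie h_0$. Let $I_0$ be its set of simple roots, which may be empty, and let $(e_\beta,h_\beta,f_\beta)$, $\beta\in I_0$, be the corresponding $\lie{sl}_2$--triples. We call $\nu\in\lie h_0^*$ dominant if $\nu(h_\beta)\in\bz_+$ for all $\beta\in I_0$.

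The grading by the eigenvalues of $-\rho^\vee$ is called the \emph{height}. The cyclic modules for $\lie g[t]$ and $\gs$ in this paper have finite--dimensional height components. For such a module $V$ we let $V^\vee$ be the graded dual, and dimensions are always compared one height at a time.

\subsection{The modules $KR(m\omega_i)$}\label{kr}
Following \cite{CM}, for $i\in I$ and $m\in\bz_+$ let $KR(m\omega_i)$ be the graded $\lie g[t]$--module generated by $v$ with relations
$$\lie n^+[t]v=0,\qquad (h\otimes t^k)v=\delta_{k,0}\,m\omega_i(h)v,\qquad (x_i^-)^{m+1}v=(x_i^-\otimes t)v=x_j^-v=0\quad (j\ne i).$$
The subalgebra generated by $\lie b^+[t]$, $x_i^-\otimes t$ and the $x_j^-$, $j\neq i$, is
$$\lie p_i=\lie b^+[t]\oplus\bigoplus_{\alpha\in R^+}\lie g_{-\alpha}\otimes t^{\varepsilon_i(\alpha)}\bc[t].$$
So the relations say that $\lie p_i$ acts on $v$ by a character and that $(x_i^-)^{m+1}v=0$. The module is a sum of finite--dimensional $\lie g$--modules, and it is finite--dimensional since $\lie p_i$ has finite codimension.

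\subsection{Fusion products}\label{fusion}
Let $Z^\circ$ be the set of $z=(z_1,\dots,z_n)\in\bc^n$ such that $z_1^N,\dots,z_n^N$ are non--zero and distinct. For $z\in Z^\circ$ and any positive multiple $r$ of $N$, the Chinese remainder theorem gives a surjection
\begin{equation}\label{crt}
\gs\longrightarrow \gs/t^r\gs\ \oplus\ \bigoplus_{j=1}^n\lie g[t]/t^r\lie g[t],\qquad a(t)\mapsto\big(a(t),a(t+z_1),\dots,a(t+z_n)\big).
\end{equation}
The same holds with $\lie n^\pm$ or $\lie h$ in place of $\lie g$.

Let $V_0$ be a graded cyclic $\gs$--module and $V_1,\dots,V_n$ graded cyclic $\lie g[t]$--modules, all annihilated by the homogeneous elements of large degree. Let $V_j^{z_j}$ be $V_j$ with $a(t)\in\gs$ acting as $a(t+z_j)$. By \eqref{crt}, the module $V=V_0\otimes V_1^{z_1}\otimes\dots\otimes V_n^{z_n}$ is generated by the tensor product $v$ of the generators. The \emph{fusion product}
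$$V_0*V_1^{z_1}*\dots*V_n^{z_n}$$
is the graded $\gs$--module $\gr V$ associated with the filtration $F_kV=\bu(\gs)_{\le k}\,v$. When $\sigma=1$ and $V_0$ is trivial, this is the definition of \cite{FeL}.

\section{Fusion products of Kirillov--Reshetikhin modules for $\gs$}

\subsection{The modules $W(\xi,\nu)$}
We first describe the modules that we allow at the origin. Let $\xi\in\lie h_0$ be such that $\alpha(\xi)$ is a non--negative real number for all $\alpha\in R^+$, and set
$$\lie s(\xi)=\gs\cap\bigoplus_{\alpha\in R^+,\ k>\alpha(\xi)}\lie g_{-\alpha}\otimes t^k,\qquad \lie p(\xi)=\lie b^+[t]^\sigma\oplus\lie s(\xi).$$
These are subalgebras of $\gs$.

\begin{defn}
For dominant $\nu\in\lie h_0^*$, let $W(\xi,\nu)$ be the graded $\gs$--module generated by $v$ with relations
$$\lie n^+[t]^\sigma v=\lie s(\xi)v=0,\qquad a(t)v=\nu(a(0))v\quad(a\in\lie h[t]^\sigma),\qquad f_\beta^{\nu(h_\beta)+1}v=0\quad(\beta\in I_0).$$
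\end{defn}

This module is annihilated by the homogeneous elements of degree greater than $\theta(\xi)$. The module $W(0,\nu)$ is the irreducible $\lie g_0$--module of highest weight $\nu$. In particular $W(0,0)$ is trivial. For a diagram automorphism, the relations in \cite[Section 4]{CM} show that $KR^\sigma(m\omega_i)=W(\xi,m\omega_i)$ for a suitable multiple $\xi$ of the $i$th fundamental coweight of $\lie g_0$.

\subsection{The main result}\label{main}
Fix $W=W(\xi,\nu)$, nodes $i_1,\dots,i_n\in I$ and levels $m_1,\dots,m_n\in\bz_+$. Write $K_j=KR(m_j\omega_{i_j})$ and
$$M(z)=W\otimes K_1^{z_1}\otimes\dots\otimes K_n^{z_n},\qquad z\in Z^\circ.$$

\begin{thm}
Let $\lie g$ be any simple Lie algebra and $\sigma$ any automorphism of finite order.
\begin{enumerate}
\item The graded $\gs$--module $M=W*K_1^{z_1}*\dots*K_n^{z_n}$ is independent of $z\in Z^\circ$.
\item Let $B_0,B_1,\dots,B_l$ be a partition of $\{1,\dots,n\}$, where $B_0$ may be empty. Let $V_0$ be the fusion product over $\gs$ of $W$ and the $K_j$, $j\in B_0$. For $k\ge1$ let $V_k$ be the fusion product over $\lie g[t]$ of the $K_j$, $j\in B_k$. Then
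$$V_0*V_1^{y_1}*\dots*V_l^{y_l}\cong M$$
whenever $y_1^N,\dots,y_l^N$ are non--zero and distinct.
\item Suppose that $i_1=i_2$ and $m_1\ge m_2\ge1$. Then $M$ surjects onto the fusion product in which $(m_1,m_2)$ is replaced by $(m_1+1,m_2-1)$.
\end{enumerate}
All these maps are graded and take generator to generator.
\end{thm}

In the remainder of this section we deduce the theorem from two propositions, which are proved in Sections 3 and 4.

\subsection{The subalgebras $\lie p_z$ and $\lie u$}\label{sub}
Regard the coweights as cocharacters of the adjoint torus. For every $z\in\bc^n$ set
\begin{equation}\label{gamma}
\gamma_z(t)=\prod_{j=1}^n\prod_{k=0}^{N-1}(\zeta^{-k}t-z_j)^{\sigma^k\omega^\vee_{i_j}},\qquad \tau=\sum_{j=1}^n\sum_{k=0}^{N-1}\sigma^k\omega_{i_j}^\vee\in\lie h_0.
\end{equation}
Then $\gamma_z(\zeta t)=\sigma(\gamma_z(t))$. For $\alpha\in R^+$, the function $P_\alpha=\alpha(\gamma_z)$ is a polynomial in $t$ of degree $\alpha(\tau)$ whose leading coefficient does not depend on $z$. Define
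$$\lie p_z=\lie b^+[t]^\sigma\oplus\Ad(\gamma_z)^{-1}\lie s(\xi),\qquad
\lie u=\gs\cap\bigoplus_{\alpha\in R^+,\ 0\le k\le\alpha(\xi+\tau)}\lie g_{-\alpha}\otimes t^k .$$
Thus $\lie p_z$ consists of the $a\in\gs$ whose component in $\lie g_{-\alpha}[t]$ is divisible by $t^{\lfloor\alpha(\xi)\rfloor+1}P_\alpha$ for all $\alpha\in R^+$. Both $\lie p_z$ and $\lie u$ are subalgebras. Writing $a_{\lie h}$ for the component of $a$ in $\lie h[t]$, we have a character of $\lie p_z$ given by
$$\chi_z(a)=\nu(a_{\lie h}(0))+\sum_{j=1}^nm_j\,\omega_{i_j}(a_{\lie h}(z_j)).$$

Let $S=I_0\sqcup\{1,\dots,n\}$. Put $m_\beta=\nu(h_\beta)$ for $\beta\in I_0$, and $\bom=(m_s)_{s\in S}$. Fix $r$ in \eqref{crt} larger than $\theta(\xi)$ and $\hgt\theta$. For each $s\in S$ we have an $\lie{sl}_2$--triple $(e_s,h_s,f_s)$ in the right hand side of \eqref{crt}. For $s=\beta$ it lies in the first summand, and for $s=j$ it is the triple $(x^+_{i_j},h_{i_j},x^-_{i_j})$ in the summand attached to $z_j$.

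\begin{lem}\hfill
\begin{enumerate}
\item For all $z\in\bc^n$ we have $\gs=\lie u\oplus\lie p_z$, and the two projections do not raise the degree.
\item For $z\in Z^\circ$, the algebra $\lie p_z$ is the inverse image of $\lie p(\xi)\oplus\lie p_{i_1}\oplus\dots\oplus\lie p_{i_n}$ under \eqref{crt}. The module $M(z)$ is generated by $v$ with defining relations
$$av=\chi_z(a)v\quad(a\in\lie p_z),\qquad f_s^{m_s+1}v=0\quad(s\in S).$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is division with remainder by the polynomials $t^{\lfloor\alpha(\xi)\rfloor+1}P_\alpha$. It is compatible with the condition $\sigma a(t)=a(\zeta t)$ because $\gamma_z$ is equivariant.

If $z\in Z^\circ$, then $P_\alpha(0)\ne0$ and $P_\alpha$ vanishes at $z_j$ to order exactly $\varepsilon_{i_j}(\alpha)$. For $a\in\gs$, the divisibility conditions at the points $\zeta^kz_j$ follow from those at $z_j$. This gives the first statement of (ii). The kernel of \eqref{crt} is an ideal contained in $\ker\chi_z$, and so it annihilates the module induced from $\chi_z$. That module is therefore the outer tensor product of the modules induced from $\lie p(\xi)$ and the $\lie p_{i_j}$. The remaining relations cut these factors down to $W$ and the $K_j$.
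\end{proof}

\subsection{The dual of $M(z)$ as a space of polynomials}\label{poles}
Let $u_1,\dots,u_d$ be a basis of $\lie u$ which is homogeneous for both degree and height. We shall make a definite choice in Section \ref{coords}. The map
$$c=(c_1,\dots,c_d)\mapsto u(c)=\exp(c_1u_1)\cdots\exp(c_du_d)$$
identifies $\bc^d$ with the unipotent group of $\lie u$, and $\bc[c]$ with the graded dual of $\bu(\lie u)$. By Lemma \ref{sub} we have $M(z)=\bu(\lie u)v$. Hence the map $\eta\mapsto\langle\eta,u(c)v\rangle$ embeds $M(z)^\vee$ in $\bc[c]$. We now describe its image.

For $1\le j\le n$, let $G_j$ be the simply connected algebraic group with Lie algebra $\lie g[t]/t^r\lie g[t]$, and let $Q_j$ be the connected subgroup corresponding to $\lie p_{i_j}$. Define $Q_0\subset G_0$ in the same way from $\lie p(\xi)\subset\gs$, after replacing the degree zero part $\lie g_0$ by $[\lie g_0,\lie g_0]$. Since the centre of $\lie g_0$ lies in $\lie p(\xi)$, this replacement does not change the induced modules. Set
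$$Y=G_0/Q_0\times G_1/Q_1\times\dots\times G_n/Q_n,$$
and let $o\in Y$ be the base point. Putting $t=0$ exhibits $Y$ as a bundle of affine spaces over a product of flag varieties, namely the full flag variety of $\lie g_0$ and the generalized Grassmannians of $\lie g$ attached to $i_1,\dots,i_n$. The Schubert divisors which make up the complement of the big cell through the base point are indexed by $S$. Let $D_s\subset Y$, $s\in S$, be their inverse images, and let $Y^\circ=Y\setminus\bigcup_sD_s$.

Let $\kappa_s$ be minus the trace of $h_s$ on the tangent space $T_oY$, and let $\bok=(\kappa_s)_{s\in S}$. By \eqref{killing},
\begin{equation}\label{kappa}
\kappa_j=\sum_{\alpha\in R^+}\varepsilon_{i_j}(\alpha)\,\alpha(h_{i_j})=h^\vee\check d_{i_j},\qquad 1\le j\le n.
\end{equation}
For $z\in Z^\circ$ the elements $u(c)$ act on $Y$ through \eqref{crt}.

\begin{lem}
The map $(c,z)\mapsto(u(c)o,z)$ is an isomorphism $\bc^d\times Z^\circ\to Y^\circ\times Z^\circ$. For each $z\in Z^\circ$:
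\begin{enumerate}
\item $M(z)^\vee$ is the space of $f\in\bc[c]$ having a pole of order at most $m_s$ along $D_s$ for all $s\in S$;
\item the form $dc_1\wedge\dots\wedge dc_d$ has divisor $-\sum_s\kappa_sD_s$ on $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{sub}, the orbit map $c\mapsto u(c)o$ is \'etale. Its stabilizer is finite, and hence trivial since the group is unipotent. The orbit is open in the affine variety $Y^\circ$, and it is closed because it is an orbit of a unipotent group. So the map in the statement is \'etale and bijective, and therefore an isomorphism.

Put $G=\prod G_j$ and $Q=\prod Q_j$, and let $\chi$ be the character of $Q$ determined by $\chi_z$. Let $H$ be the space of regular functions $\phi$ on $G$ such that $\phi(gq)=\chi(q)\phi(g)$ for $q\in Q$. It is the space of sections of a line bundle on $Y$ which is pulled back from the product of flag varieties. This bundle has a section $\phi_0$ with $\phi_0(u(c))=1$, whose divisor is $\sum_sm_sD_s$. Dividing by $\phi_0$ identifies $H$ with the space of polynomials in (i).

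The space $M(z)^\vee$ is a rational $G$--module, since the dual of each factor is a union of duals of finite--dimensional graded quotients. Taking matrix coefficients with $v$ gives $M(z)^\vee\subset H$. Conversely, the graded dual of $H$ is generated by evaluation at the identity. On this vector $\lie p_z$ acts by $\chi_z$. It is killed by $f_s^{m_s+1}$ because $H$ is a sum of finite--dimensional modules for each of the $\lie{sl}_2$--triples. By Lemma \ref{sub}(ii) the graded dual of $H$ is a quotient of $M(z)$, and (i) follows.

The anticanonical bundle of $Y$ is the homogeneous line bundle obtained by replacing $\bom$ with $\bok$. It therefore has a section with divisor $\sum_s\kappa_sD_s$. A nowhere vanishing top form on $\bc^d$ is a constant multiple of $dc_1\wedge\dots\wedge dc_d$, which proves (ii).
\end{proof}

\subsection{The spaces $\cR(\bom)$ and two distinguished polynomials}\label{exist}
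We now let $z$ vary. Set $A=\bc[c,z]$. For $\bom\in\bz_+^S$ let
$$\cR(\bom)=\{f\in A:\ f\text{ has a pole of order at most $m_s$ along $D_s\times Z^\circ$ for all $s\in S$}\}.$$
This is a $\bc[z]$--submodule of $A$, and $\cR(\bom)\cR(\bom')\subset\cR(\bom+\bom')$. For $z\in\bc^n$ let $\cR(\bom)_z\subset\bc[c]$ be its image under specialization. Clearing denominators in Lemma \ref{poles}(i) gives
\begin{equation}\label{fibre}
\cR(\bom)_z=M(z)^\vee,\qquad z\in Z^\circ.
\end{equation}

Give $z_j$ degree $1$ and height $0$, and give $c_k$ degree $-\deg u_k$ and the height of $u_k$. Each $\cR(\bom)$ is bigraded. Indeed, the two gradings come from the action of $\rho^\vee$ and from rescaling $t$ and $z$ simultaneously, and both actions preserve the divisors $D_s\times Z^\circ$. By adding a large multiple of the height to the degree, we obtain a grading of $A$ in which all the variables are positive. The word \emph{homogeneous}, applied to $A$, will refer to this grading.

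We order monomials in $c$ lexicographically, with $c_d>\dots>c_1$, and we write $\one=(1,\dots,1)\in\bz^S$.

\begin{prop}
For a suitable choice of $u_1,\dots,u_d$, there are an integer $b\ge1$ and homogeneous polynomials
$$F_0\in\cR(\bok),\qquad F_1\in\cR(b\bok-\one)$$
such that $\Delta=F_0(c,0)$ has leading term $c_1c_2\cdots c_d$ and $F_1(c,0)=\Delta^b$.
\end{prop}

The proof is given in Section 3.

\subsection{Division}\label{div}
The next result is derived from Proposition \ref{exist} in Section 4.

\begin{prop}\hfill
\begin{enumerate}
\item If $f\in\cR(\bom)$ and $f(c,0)=0$, then $f\in\sum_{j=1}^nz_j\cR(\bom)$.
\item If $\bom\in\bz_+^S$ lies on the line segment joining $\bom',\bom''\in\bz_+^S$, then
$$\cR(\bom')_0\cap\cR(\bom'')_0\subset\cR(\bom)_0.$$
\end{enumerate}
\end{prop}

\begin{cor}
In each height, $\cR(\bom)$ is a graded direct summand of the free $\bc[z]$--module $A$.
\end{cor}

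\begin{proof}
By (i), a minimal set of homogeneous generators of $\cR(\bom)$ in a given height stays linearly independent at $z=0$. By the graded Nakayama lemma, it is part of a basis of that height component of $A$.
\end{proof}

\subsection{Proof of Theorem \ref{main}: parts (i) and (iii)}\label{limit}
Let $J\subset\bu(\lie u)\otimes\bc[z]$ be the orthogonal complement of $\cR(\bom)$, and let $J_z\subset\bu(\lie u)$ be its specialization at $z$. By Corollary \ref{div}, in each height $J$ is a graded direct summand. Hence $J_z=\cR(\bom)_z^\perp$ for \emph{every} $z\in\bc^n$, and its dimension does not depend on $z$. Identify $\bu(\lie u)$ with the $\gs$--module induced from the character $\chi_0$ of $\lie p_0$.

\begin{lem}
Let $z\in\bc^n$, and let $V$ be a $\gs$--module generated by a vector $v$ on which $\lie p_z$ acts by $\chi_z$. Suppose that the annihilator of $v$ in $\bu(\lie u)$ is $J_z$. Then $J_0$ is a $\gs$--submodule of $\bu(\lie u)$, and $\gr V\cong\bu(\lie u)/J_0$.
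\end{lem}

\begin{proof}
Every homogeneous element of $\lie p_0$ is the top degree term of an element of $\lie p_z$. So $\lie p_0$ acts on the generator of $\gr V$ by $\chi_0$, and $\gr V$ is a quotient of $\bu(\lie u)$ as a $\gs$--module. Lemma \ref{sub}(i) and the Poincar\'e--Birkhoff--Witt theorem give $F_kV=\bu(\lie u)_{\le k}\,v$. The kernel of the quotient map is therefore spanned by the top degree terms of the elements of $J_z$, and it has the same dimension as $J_z$.

Choose a basis of $J$ which is homogeneous for degree and height. For a member $a(z)$ of this basis we have $a(0)\neq0$, and $a(z)-a(0)$ involves only elements of $\bu(\lie u)$ of degree less than $\deg a(0)$. Thus the kernel contains $J_0$. The dimensions agree, and so it equals $J_0$.
\end{proof}

By \eqref{fibre} the lemma applies to $M(z)$ for all $z\in Z^\circ$. This proves part (i) of the theorem, and shows that
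\begin{equation}\label{dual}
M\cong\bu(\lie u)/J_0,\qquad M^\vee=\cR(\bom)_0.
\end{equation}

For part (iii), let $\bom'$ and $\bom''$ be obtained from $\bom$ by replacing $(m_1,m_2)$ with $(m_1+1,m_2-1)$ and $(m_2-1,m_1+1)$ respectively. The data $\lie u$, $\lie p_0$, $\chi_0$ are the same for all three. Interchanging $z_1$ and $z_2$ shows that $\cR(\bom')_0=\cR(\bom'')_0$. Since $\bom$ lies between $\bom'$ and $\bom''$, Proposition \ref{div}(ii) gives $\cR(\bom')_0\subset\cR(\bom)_0$. By \eqref{dual} this inclusion is dual to the required surjection.

\subsection{Proof of Theorem \ref{main}: part (ii)}
Write $V_k=\gr T_k$, where $T_k$ is a tensor product formed with parameters $z'_j$, $j\in B_k$. Consider the Rees module
$$\widetilde T_k=\bigoplus_{a\geq0}\epsilon^aF_aT_k\subset T_k[\epsilon],$$
on which $x\otimes t^a$ acts as $\epsilon^a(x\otimes t^a)$. In each height it is a free $\bc[\epsilon]$--module of finite rank. Its fibre at $\epsilon=0$ is $V_k$. Since the factors of $T_k$ are graded, its fibre at $\epsilon\ne0$ is the tensor product with parameters $\epsilon z'_j$.

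Put $y_0=0$ and $z_j(\epsilon)=y_k+\epsilon z_j'$ for $j\in B_k$. Over $\bc[\epsilon]$, form the tensor product $\widetilde T_0\otimes\widetilde T_1^{y_1}\otimes\dots\otimes\widetilde T_l^{y_l}$. For all but finitely many $\epsilon$ its fibre is $M(z(\epsilon))$, and its fibre at $0$ is $V=V_0\otimes V_1^{y_1}\otimes\dots\otimes V_l^{y_l}$.

The spaces $\lie p_z$ and $J_z$ have bases which depend polynomially on $z$. By continuity, $\lie p_{z(0)}$ acts on the generator $v$ of $V$ by $\chi_{z(0)}$, and $J_{z(0)}v=0$. The module $V$ is cyclic by \eqref{crt}, so $V=\bu(\lie u)v$. Comparing dimensions, we see that the annihilator of $v$ in $\bu(\lie u)$ is exactly $J_{z(0)}$. Lemma \ref{limit} now gives $\gr V\cong M$.\hfill\qedsymbol

\section{Demazure modules and the proof of Proposition \ref{exist}}

\subsection{The affine Lie algebra}\label{affine}
Let $\mathcal L$ be the algebra of $a\in\lie g[t,t^{-1}]$ with $\sigma a(t)=a(\zeta t)$. Let $\widehat{\lie g}=\mathcal L\oplus\bc K\oplus\bc\partial$, where $\partial=t\,d/dt$ and the central term in the bracket $[a,b]$ is $\frac1N\Res(a',b)K$. Here $\Res$ is the coefficient of $t^{-1}$. By \cite[Theorems 8.5--8.7 and Section 6.1]{K}, $\widehat{\lie g}$ is an affine Kac--Moody algebra with Cartan subalgebra $\lie h_0\oplus\bc K\oplus\bc\partial$, canonical central element $K$ and dual Coxeter number $h^\vee$. Its real roots have the form $\alpha|_{\lie h_0}+k\delta$ with $\alpha\in\pm R^+$.

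A real point $x\in\lie h_0$ which lies on no affine root hyperplane defines a positive system, consisting of the roots with $k+\alpha(x)>0$. Any two of these systems are conjugate under the affine Weyl group. For a small $\epsilon>0$, let $\hn$, $\hn'$, $\hn''$ be the sums of the positive root spaces for the three points
$$\xi+\epsilon\rho^\vee,\qquad -\tau-\epsilon\rho^\vee,\qquad-\epsilon\rho^\vee.$$
Let $\rho,\rho',\rho''$ be mutually conjugate weights which take the value $1$ on the respective simple coroots. They have level $h^\vee$. Observe that $\hn$ contains $\lie n^+[t]^\sigma$, $\lie s(\xi)$ and the part of $\lie h[t]^\sigma$ of positive degree.

The roots of $\hn''$ which are not roots of $\hn$ are the roots $-\alpha+k\delta$ with $\alpha\in R^+$ and $0\le k\le\alpha(\xi)$. Their sum is $\rho''-\rho$, and their restrictions to $\lie h_0$ are the weights of the tangent space to $G_0/Q_0$. For $\beta\in I_0$ the root $-\beta$ is simple for $\hn''$, so that $\rho''(h_\beta)=-1$. It follows that
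\begin{equation}\label{kappa0}
\kappa_\beta=\rho(h_\beta)+1,\qquad\beta\in I_0.
\end{equation}

Expanding rational functions of $t$ in powers of $t^{-1}$, define
$$\Gamma_z(a)=\Ad(\gamma_z)a+\tfrac1N\Res(\gamma_z^{-1}\gamma_z',a)K,\qquad\Gamma_z(K)=K.$$
Then $\Gamma_0$ is an automorphism of $\mathcal L\oplus\bc K$. We have $\gamma_z=\gamma_0e^{H_z}$, where
$$H_z=\sum_{j=1}^n\sum_{k=0}^{N-1}\sigma^k\omega_{i_j}^\vee\otimes\log(1-\zeta^kz_j/t),$$
and consequently $\Gamma_z=e^{\ad H_z}\Gamma_0$. Since $\gamma_z^{-1}\gamma_z'=\sum_{j,k}\sigma^k\omega^\vee_{i_j}/(t-\zeta^kz_j)$, equation \eqref{killing} gives
\begin{equation}\label{central}
\Gamma_z(a)=a+\sum_{j=1}^n\check d_{i_j}\,\omega_{i_j}(a(z_j))K,\qquad a\in\lie h[t]^\sigma.
\end{equation}

\subsection{Matrix coefficients of integrable modules}\label{lift}
Let $\Lambda$ be an integral weight of level $\ell>0$ which is dominant for $\hn$. Let $L(\Lambda)$ be the irreducible module with highest weight vector $v_\Lambda$, and let $L(\Lambda)^\vee$ be the sum of the duals of its weight spaces. The eigenspaces of $\partial$ in $L(\Lambda)$ are finite--dimensional and the eigenvalues are bounded above. Let $\overline L$ be the direct product of these eigenspaces. Laurent series in $t^{-1}$ act on $\overline L$. We make $\gs$ act on $\overline L$ through $\Gamma_0$, and set
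$$\Psi_z=e^{-H_z}v_\Lambda,\qquad F_\eta(c,z)=\langle\eta,u(c)\Psi_z\rangle,$$
where $\eta\in L(\Lambda)^\vee$ is a weight vector. The weight of $\eta$ determines both the height and the degree of the monomials in $F_\eta$. Thus $F_\eta$ is a homogeneous element of $A$.

\begin{lem}
We have $F_\eta\in\cR(\bom(\Lambda))$, where
$$m_\beta(\Lambda)=\Lambda(h_\beta)\quad(\beta\in I_0),\qquad m_j(\Lambda)=\ell\,\check d_{i_j}\quad(1\le j\le n).$$
\end{lem}

\begin{proof}
Fix $z\in Z^\circ$, and form $\chi_z$ and $M(z)$ with $\nu=\Lambda|_{\lie h_0}$ and $\bom=\bom(\Lambda)$. By Lemma \ref{poles}(i), it is enough to show that $V=\bu(\gs)\Psi_z$ is a quotient of $M(z)$. We check the relations of Lemma \ref{sub}(ii).

For $a\in\gs$ we have $\Gamma_0(a)\Psi_z=e^{-H_z}\Gamma_z(a)v_\Lambda$. The map $\Gamma_z$ sends $\lie n^+[t]^\sigma$ into itself, and it sends $\Ad(\gamma_z)^{-1}\lie s(\xi)$ onto $\lie s(\xi)$. These subalgebras therefore kill $\Psi_z$. Together with \eqref{central}, this shows that $\lie p_z$ acts on $\Psi_z$ by $\chi_z$. In particular the action on $V$ factors through \eqref{crt}.

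Next, every $a\in\lie n^\pm[t]^\sigma$ acts locally nilpotently on $L(\Lambda)^\vee$. Indeed $\Gamma_0(a)^k$ changes the height by at least $k$ and the eigenvalue of $\partial$ by $O(k)$, whereas all weights $\mu$ of $L(\Lambda)$ satisfy $(\mu,\mu)\le(\Lambda,\Lambda)$ by \cite[Proposition 11.4]{K}. The elements $e_s$ and $f_s$ have lifts in $\lie n^+[t]^\sigma$ and $\lie n^-[t]^\sigma$. So the image of $L(\Lambda)^\vee$ in $V^*$ is a sum of finite--dimensional modules $E$ for the triple $(e_s,h_s,f_s)$. The image of $\Psi_z$ in each $E^*$ has weight $m_s$ and is killed by $e_s$, hence also by $f_s^{m_s+1}$. As $L(\Lambda)^\vee$ separates the points of $\overline L$, we conclude that $f_s^{m_s+1}\Psi_z=0$.
\end{proof}

\subsection{The polynomial $F_0$}\label{coords}
The roots of $\Gamma_0(\lie u)$ are the roots $-\alpha+k\delta$ with $\alpha\in R^+$ and $-\alpha(\tau)\le k\le\alpha(\xi)$. These are precisely the roots of $\hn'$ which are not roots of $\hn$. Let $w$ be the element of the affine Weyl group with $\hn=w\hn'$. Choose a reduced expression $w=s_1\cdots s_d$, where each $s_k$ is a simple reflection for $\hn'$. Let $E_k\in\hn'$ be the corresponding Chevalley generator and $\dot s_k$ the usual lift of $s_k$. We define the basis of $\lie u$ by
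$$\Gamma_0(u_k)=\Ad(\dot s_1\cdots\dot s_{k-1})E_k.$$

Take $\Lambda=\rho$. Let $v'\in L(\rho)$ be the vector of weight $\rho'$ with $v_\rho=\dot s_1\cdots\dot s_dv'$, and let $\eta_0\in L(\rho)^\vee$ be the weight vector with $\langle\eta_0,v'\rangle=1$. Then
$$F_{\eta_0}(c,0)=\big\langle\eta_0,\ \exp(c_1E_1)\dot s_1\cdots\exp(c_dE_d)\dot s_d\,v'\big\rangle.$$
The vector $v'$ is a highest weight vector for $\hn'$, and $\rho'$ takes the value $1$ on each simple coroot. Hence
$$\exp(c_kE_k)\dot s_kv'=\dot s_kv'\pm c_kv'.$$
Applying this for $k=d,d-1,\dots,1$, we find that the leading term of $F_{\eta_0}(c,0)$ is $\pm c_1\cdots c_d$. Let $F_0=\pm F_{\eta_0}$, with the sign chosen so that the leading coefficient is $1$. By \eqref{kappa} and \eqref{kappa0} we have $m_j(\rho)=\kappa_j$ and $m_\beta(\rho)=\kappa_\beta-1$. Lemma \ref{lift} gives $F_0\in\cR(\bok)$.

\subsection{The polynomial $F_1$}\label{dem}
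The vector $v_\Lambda$ is an extremal vector for $\hn'$, and
$$D(\Lambda)=\bu(\hn')v_\Lambda=\bu(\Gamma_0(\lie u))v_\Lambda$$
is a Demazure module. We use the presentation of such modules due to Joseph, Polo and Mathieu (\cite[Lemme 26]{M}; see also \cite{FoL}, \cite{KV}). As a module for $\hn'$, the defining relations of $D(\Lambda)$ say that the imaginary root spaces kill $v_\Lambda$, and that
\begin{equation}\label{demrel}
x_\varphi^{\max(0,-\Lambda(\varphi^\vee))+1}v_\Lambda=0
\end{equation}
for every real root $\varphi$ of $\hn'$, with root vector $x_\varphi$.

Now take
$$\Lambda=b\rho-\rho',$$
where $b\ge2$ is so large that $\Lambda$ is dominant for $\hn$ and $b+\rho'(h_\beta)\ge1$ for all $\beta\in I_0$. For every real root $\varphi$ of $\hn'$ we have $\rho'(\varphi^\vee)>0$, and so $-\Lambda(\varphi^\vee)>-b\rho(\varphi^\vee)$. By \eqref{demrel} there is a surjection of $\hn'$--modules
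$$D(\Lambda)\longrightarrow D(b\rho)=\bu(\hn')v_\rho^{\otimes b}\subset L(\rho)^{\otimes b},\qquad v_\Lambda\mapsto v_\rho^{\otimes b}.$$
Pull back $(\pm\eta_0)^{\otimes b}$ along this map, and extend the result to a weight vector $\eta_1\in L(\Lambda)^\vee$. Then $F_1=F_{\eta_1}$ satisfies $F_1(c,0)=\Delta^b$.

The level of $\Lambda$ is $(b-1)h^\vee$. Hence
$$m_j(\Lambda)=(b-1)\kappa_j\le b\kappa_j-1,\qquad m_\beta(\Lambda)=b\kappa_\beta-b-\rho'(h_\beta)\le b\kappa_\beta-1.$$
Lemma \ref{lift} gives $F_1\in\cR(b\bok-\one)$, and Proposition \ref{exist} is proved.\hfill\qedsymbol

\section{Proof of Proposition \ref{div}}

Put $X=Y\times Z^\circ$, and for $\bom\in\bz^S$ let $\bom D$ be the divisor $\sum_sm_s(D_s\times Z^\circ)$. By Lemma \ref{poles}, the smooth variety $X$ shares an open subset with $\operatorname{Spec}A$, we have $\cR(\bom)=A\cap H^0(X,\mathcal O(\bom D))$, and the form
$$\Omega=dc_1\wedge\dots\wedge dc_d\wedge dz_1\wedge\dots\wedge dz_n$$
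has divisor $-\bok D$ on $X$.

\subsection{Reduction to positive characteristic}
In both parts we may assume that the given polynomial $f$ is homogeneous.

In part (i), write $f=\sum_jz_jg_j$ with $g_j\in A$ homogeneous. Choose $a\in\bz_+$ so that $g_j\in\cR(\bom+a\one)$ for all $j$. We want homogeneous $f_j\in\cR(\bom)$ with $f=\sum_jz_jf_j$.

In part (ii), choose homogeneous $f'\in\cR(\bom')$ and $f''\in\cR(\bom'')$ which both specialize to $f$ at $z=0$, and let $a=\max_s|m'_s-m''_s|$. We want a homogeneous $g\in\cR(\bom)$ with $g(c,0)=f$.

Choose a finitely generated subring $B\subset\bc$ over which $X$, the divisors, the common open subset and the finitely many polynomials just named, including $F_0$ and $F_1$, are defined. After localizing $B$, we may assume that $X$ is smooth over $B$ with geometrically integral fibres, that the divisors are relative Cartier divisors, and that all the stated identities and bounds on poles hold on every fibre.

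The unknown polynomials lie in a free $B$--module of finite rank, whose elements are sections of $\mathcal O((\bom+k\one)D)$ for some $k$. The bound on their poles says that their images in $\mathcal O((\bom+k\one)D)/\mathcal O(\bom D)$ vanish on each member of a finite affine cover of $X$. By generic freeness, we may assume that the modules of sections of this quotient are free over $B$. Each problem is then a finite system of linear equations over $B$, and its reduction modulo a maximal ideal is the same problem on the fibre.

A finite linear system which can be solved modulo a dense set of maximal ideals of $B$ can be solved over $\bc$. It is therefore enough to work over a finite residue field of $B$ of characteristic $p>ab+1$, and we do so from now on.

\subsection{The Cartier operator}
Let $\Tr:A\to A$ be the additive map defined as follows, where $x$ stands for the list of all the variables $c_k,z_j$. It takes a term $\lambda x^e$ to $\lambda^{1/p}x^{e'}$ if $e_i+1=p(e'_i+1)$ for all $i$, and to $0$ if there is no such $e'$. Then
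\begin{equation}\label{plinear}
\Tr(h^pg)=h\Tr(g),\qquad g,h\in A.
\end{equation}
The Cartier operator takes $g\Omega$ to $\Tr(g)\Omega$. It does not depend on the choice of coordinates, and it preserves regular top forms on a smooth variety \cite[Section 1.3]{BK}. By \eqref{plinear} it therefore maps sections of $\omega_X(pE)$ to sections of $\omega_X(E)$, for any divisor $E$. Taking $E=(\bom+\bok)D$, we get
\begin{equation}\label{trace}
\Tr\ \cR\big(p\bom+(p-1)\bok\big)\subset\cR(\bom).
\end{equation}

Set
$$F=F_1^{\,a}F_0^{\,p-1-ab},\qquad \pi=z_1z_2\cdots z_n.$$
By Proposition \ref{exist}, $F$ is homogeneous and
\begin{equation}\label{slack}
F\in\cR\big((p-1)\bok-a\one\big),\qquad F(c,0)=\Delta^{p-1}.
\end{equation}
The leading term of $\Delta^{p-1}$ is $(c_1\cdots c_d)^{p-1}$. So the homogeneous polynomial $\pi^{p-1}F$ contains the $(p-1)$th power of the product of all the variables, with coefficient $1$. Since the variables have positive degrees, no other monomial of the same degree contributes to $\Tr$. Hence
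\begin{equation}\label{split}
\Tr(\pi^{p-1}F)=1.
\end{equation}

\subsection{Completion of the proof}
For part (i), set
$$f_j=\Tr\big((\pi/z_j)^{p-1}\,F\,f^{p-1}g_j\big).$$
The $z_j$ are units on $X$. By \eqref{slack}, the excess $a\one$ in the poles of $g_j$ is absorbed by $F$, so the argument of $\Tr$ lies in $\cR(p\bom+(p-1)\bok)$. Then \eqref{trace} gives $f_j\in\cR(\bom)$. The polynomial $f_j$ is homogeneous of the same degree as $g_j$, and by \eqref{plinear} and \eqref{split},
$$\sum_jz_jf_j=\Tr\Big(\pi^{p-1}Ff^{p-1}\sum_jz_jg_j\Big)=\Tr(\pi^{p-1}Ff^p)=f.$$

For part (ii), write $\bom=\vartheta\bom'+(1-\vartheta)\bom''$ with $0\le\vartheta\le1$, and let $k=\lfloor\vartheta p\rfloor$. Then $k\bom'+(p-k)\bom''\le p\bom+a\one$ in each coordinate. By \eqref{slack} and \eqref{trace}, the homogeneous polynomial
$$g=\Tr\big(\pi^{p-1}F\,(f')^k(f'')^{p-k}\big)$$
belongs to $\cR(\bom)$. For any $h\in A$, the value of $\Tr(\pi^{p-1}h)$ at $z=0$ depends only on $h(c,0)$. Hence $g(c,0)$ is the value at $z=0$ of $\Tr(\pi^{p-1}Ff^p)=f$. This proves Proposition \ref{div}, and with it Theorem \ref{main}.\hfill\qedsymbol

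\section{Applications and concluding remarks}

\subsection{The Iwahori subalgebra}
Let $\lie i=\lie b^-\oplus t\lie g[t]$. For an element $w$ of the Weyl group of $\lie g$, let $v_w$ be the tensor product of non--zero vectors of weights $m_jw\omega_{i_j}$ in the modules $K_j$. The next statement extends to all levels the independence of parameters proved for fundamental modules in \cite{FM}.

\begin{cor}
Let $y_1,\dots,y_n$ be distinct and non--zero. The graded $\lie i$--module associated with the filtration of $K_1^{y_1}\otimes\dots\otimes K_n^{y_n}$ by the spaces $\bu(\lie i)_{\le k}\,v_w$ does not depend on $y_1,\dots,y_n$.
\end{cor}

\begin{proof}
Let $N$ be the Coxeter number, and let $\sigma$ act trivially on $\lie h$ and by $\zeta^{-\hgt\alpha}$ on $\lie g_\alpha$. The map $x_\alpha\otimes t^k\mapsto x_\alpha\otimes t^{Nk-\hgt\alpha}$, where $\alpha$ is a root or zero, is an isomorphism $\lie i\to\gs$. We apply Theorem \ref{main} with $W$ trivial and with the $\sigma$--stable decomposition $w\lie n^-\oplus\lie h\oplus w\lie n^+$, for which the generator is $v_w$.

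Choose $z_j$ with $z_j^N=y_j$. The two resulting actions of $\lie i$ on $K_j$ differ by a change of local coordinate and by conjugation with a torus valued power series. Both operations preserve the subalgebra and the character of Section \ref{kr}, so the two cyclic modules are isomorphic. On each weight space the two filtrations agree up to an affine change of index which does not depend on the points.
\end{proof}

\subsection{Graded characters at roots of unity}
Since the points may be chosen freely, we can place them symmetrically. For a graded $\gs$--module $V$, write
$$\operatorname{ch}V(h,q)=\sum_kq^k\tr(e^h|V[k]),\qquad h\in\lie h_0,$$
regarded as a formal character. If $\sigma$ fixes the node $i$, then it acts on $KR(m\omega_i)$, fixing the generator and intertwining $x\otimes t^k$ with $\sigma(x)\otimes t^k$. The following is an analogue, for all $\lie g$ and $\sigma$, of the formula of \cite{LLT} for Hall--Littlewood functions at roots of unity.

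\begin{cor}
Suppose that $\sigma$ fixes $i_1,\dots,i_n$. Let $M$ be the fusion product of $W$ with $l$ copies of each of $K_1,\dots,K_n$, and let $\epsilon=e^{2\pi\sqrt{-1}/lN}$. Then
$$\operatorname{ch}M(h,\epsilon)=\operatorname{ch}W(h,\epsilon)\prod_{j=1}^n\tr\big(\sigma e^{lh}\,|\,K_j\big).$$
\end{cor}

\begin{proof}
Place the copies of $K_j$ at the points $\epsilon^ky_j$, $0\le k<l$, with $y_1,\dots,y_n$ general. Let $\epsilon^{\deg}$ denote the operator which acts by $\epsilon^k$ in degree $k$. Define an operator $\Theta$ on the tensor product as follows. On $W$ it is $\epsilon^{\deg}$. For $0<k<l$ it maps the factor at $\epsilon^ky_j$ to the factor at $\epsilon^{k-1}y_j$ by $\epsilon^{\deg}$. It maps the factor at $y_j$ to the factor at $\epsilon^{l-1}y_j$ by $\epsilon^{\deg}\zeta^{-\deg}\sigma$.

Then $\Theta$ fixes the generator and $\Theta\,a(t)=a(\epsilon t)\,\Theta$ for $a\in\gs$. So $\Theta$ preserves the filtration and acts on $M[k]$ by $\epsilon^k$. On the other hand, it permutes the copies of $K_j$ cyclically, and the composite around the cycle is $\sigma$. The formula follows by computing the trace of $e^h\Theta$ in these two ways.
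\end{proof}

\subsection{The relation with Demazure modules}
Lemma \ref{lift} and \eqref{dual} show that the Demazure module $D(\Lambda)$ of Section \ref{dem} is a quotient, as a $\lie u$--module, of the fusion product with parameters $\bom(\Lambda)$. This should be compared with the identifications of Kirillov--Reshetikhin modules and their fusion products with Demazure modules in \cite{CM}, \cite{FoL}, \cite{KV}. In our setting the quotient can be proper. For example, take $\lie g=\lie{sl}_2$, $\sigma$ of order two, $\xi=0$ and $n=1$. Then $w$ is a simple reflection. For one of the two weights of level one, $D(\Lambda)$ is one--dimensional, while the fusion product has dimension two. Our proof uses only one matrix coefficient from each of two Demazure modules, and so it does not depend on any equality of dimensions.

For the same reason, the proof does not compute the graded character of $M$. By Theorem \ref{main}, the graded multiplicities of the irreducible $\lie g_0$--modules in $M$ are well defined polynomials with non--negative coefficients, and they are monotone in the sense of part (iii). When $W$ is trivial, they are $q$--analogues of the branching multiplicities of $K_1\otimes\dots\otimes K_n$ from $\lie g$ to $\lie g_0$. This applies in particular to every symmetric pair $(\lie g,\lie g_0)$. It would be interesting to find a formula for these polynomials which specializes to the fermionic formulae of \cite{AK}, \cite{DK}, \cite{L}.

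\end{document}
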